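\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathcal{S}}

\begin{document}

\title{A Short Proof of the Characterization of Groups Elementarily Equivalent to a Free 2-nilpotent Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a short, self-contained proof of the theorem of Myasnikov and Sohrabi describing all groups elementarily equivalent to a free nilpotent group of class 2 and finite rank.

\tableofcontents

\section{Introduction}

This paper derives the known description of the models of the theory of a free 2-nilpotent group of finite rank from one commutator identity and one collection formula.

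\subsection{Elementary classification of groups}

Groups $G$ and $H$ are elementarily equivalent, written $G\equiv H$, when no first-order sentence distinguishes them. Given $G$, one would like an algebraic description of every such $H$, finitely generated or not. For abelian groups the answer is due to W.~Szmielew \cite{Sz}. When $G$ is built from a ring $R$, the natural guess is that $H$ is built in the same way from a ring elementarily equivalent to $R$. For free nilpotent groups this guess needs a correction.

\subsection{Earlier work on nilpotent groups}

A.~Mal'cev \cite{Mal} recovered a ring $R$ from the group $UT_3(R)$ by means of commutators and two parameters. For fields, R.~Alvir et al.\ \cite{Al} showed how to remove the parameters. O.~Belegradek \cite{B92,B94} described the groups elementarily equivalent to $UT_3(\Z)$, the free 2-nilpotent group of rank 2. He found the necessary correction: the multiplication of $UT_3(R)$ may be twisted by symmetric 2-cocycles.

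A.~Myasnikov and M.~Sohrabi extended this description to every finite rank in \cite{MS09}, and then to every nilpotency class in \cite{MS11}. Both proofs depend on a theorem of Myasnikov \cite{My}: a full non-degenerate bilinear map $f$ of finite type has a largest ring of scalars $P(f)$, and this ring and its actions are interpretable in $f$. The same theorem is used in the later coordinatization of finitely generated nilpotent groups \cite{MS13} and in the recent work \cite{So} on rings.

\subsection{Results and plan of the paper}

The main result of \cite{MS09} says that a group elementarily equivalent to the free 2-nilpotent group of rank $n$ is isomorphic to a twisted group $N_{2,n}(R,f^1,\ldots,f^n)$ with $R\equiv\Z$. We reprove it as Theorem~\ref{main}. As in \cite{MS09}, it is a special case of a statement about arbitrary commutative rings, Theorem~\ref{char}.

The argument is as follows. Consider the endomorphisms $\phi$ of $G/Z(G)$ satisfying $[\phi x,x]=1$ for all $x$. In the groups at hand they are exactly the multiplications by elements of the ring. Each is given by a fixed formula in terms of two of its values, so first-order sentences can quantify over them. Hence any $H\equiv G$ acquires a ring and a system of coordinates, and multiplying two elements in these coordinates gives the required group law.

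The proof in \cite{MS09} has three components that we do not need.
\begin{itemize}
\item \emph{The theory of $P(f)$.} We use no maximality, no width, and no action of the ring on the center. The ring axioms in $H$, including closure under multiplication, are inherited from $G$.
\item \emph{The axiomatic study of bases} through centralizers and their commutator subgroups. It is replaced by one sentence, saying that two explicit maps are bijective.
\item \emph{Presentations and the classification of extensions.} We write the isomorphism down directly.
\end{itemize}
The proof of the main theorem uses nothing beyond the definitions and the bi-additivity of commutators in class 2.

Several ideas are borrowed. Recovering the ring as a set of endomorphisms, and coding an endomorphism by its values on finitely many elements, are due to Myasnikov \cite{My}. Lemmas~\ref{two} and~\ref{transfer} are the small part of his method that is needed here, and they are proved in full. Lemma~\ref{scalars} shortens a computation from \cite{MS09}. Maps with $[\phi x,x]=0$ are studied for rings and Lie algebras under the name of commuting maps; see \cite{BZ} for their relation to the centroid. Obtaining the cocycles from a choice of coset representatives follows \cite{B92,MS09}.

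Section~\ref{prel} fixes notation and Section~\ref{groups} defines the groups. Section~\ref{scal} treats the endomorphisms just described, and Section~\ref{charsec} proves the main theorem. Section~\ref{conv}, on which nothing earlier depends, proves the converse.

\section{Preliminaries and notation}\label{prel}

\subsection{Groups of class 2}

We put $[x,y]=x^{-1}y^{-1}xy$, so that $xy=yx[x,y]$. A group $K$ is called \emph{2-nilpotent} if all commutators lie in its center $Z(K)$. In that case $V_K=K/Z(K)$ is abelian, and we write it additively. The commutator induces a bi-additive map $V_K\times V_K\to Z(K)$, again denoted $[x,y]$, with $[x,x]=1$ and $[y,x]=[x,y]^{-1}$.

\subsection{Rings and cocycles}

Rings are commutative and associative, and have a unit. We fix $n\geq 2$ and put $m=\binom n2$. The standard bases of $R^n$ and $R^m$ are denoted by $e_i$ $(1\leq i\leq n)$ and $e_{ij}$ $(1\leq i<j\leq n)$.

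For abelian groups $A$ and $B$, a map $f:B\times B\to A$ is a \emph{2-cocycle} if
\[
f(s,0)=f(0,s)=0,\qquad f(s,t)+f(s+t,r)=f(t,r)+f(s,t+r).
\]
These identities make $B\times A$ a group under $(s,a)(t,b)=(s+t,\,a+b+f(s,t))$. The cocycle is \emph{symmetric} if $f(s,t)=f(t,s)$.

\section{$N_{2,n}$ and $QN_{2,n}$ groups}\label{groups}

\subsection{Definition of the groups}

Let $R$ be a ring and let $\bar f=(f^1,\ldots,f^n)$ be a tuple of symmetric 2-cocycles $R\times R\to R^m$. Following \cite{MS09}, let $N_{2,n}(R,\bar f)$ be the set $R^n\times R^m$ with the product
\begin{equation}\label{law}
(a,c)(b,d)=\Big(a+b,\ c+d+\sum_{i<j}a_ib_je_{ij}+\sum_{k}f^k(a_k,b_k)\Big).
\end{equation}
This is a group, since each of the two sums is a 2-cocycle on $R^n$. Groups of this form are called \emph{$QN_{2,n}$ groups over $R$}. When all $f^k$ vanish we write $N_{2,n}(R)$.

\subsection{Commutators and the center}

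Let $G=N_{2,n}(R,\bar f)$. Compare the two orders of multiplication in \eqref{law}. The symmetric terms cancel, and so
\begin{equation}\label{comm}
[(a,c),(b,d)]=(0,a\wedge b),\qquad\text{where }\ a\wedge b=\sum_{i<j}(a_ib_j-a_jb_i)e_{ij}.
\end{equation}
Clearly
\begin{equation}\label{line}
a\wedge e_k=0\iff a\in Re_k.
\end{equation}
In particular $a\wedge e_1=a\wedge e_2=0$ only for $a=0$. Thus $Z(G)=0\times R^m$, the group $G$ is 2-nilpotent, and $V_G=R^n$.

\subsection{The collection formula}

\begin{lem}\label{collect}
Let $K$ be a group and $z:R^m\to Z(K)$ a homomorphism. Suppose that maps $x_1,\ldots,x_n:R\to K$ satisfy, for all $s,t\in R$,
\begin{align}
x_i(s)x_i(t)&=x_i(s+t)\,z(f^i(s,t)) &&(1\leq i\leq n),\label{rel1}\\
[x_i(s),x_j(t)]&=z(st\,e_{ij}) &&(1\leq i<j\leq n).\label{rel2}
\end{align}
Then $\theta(a,c)=x_n(a_n)\cdots x_1(a_1)\,z(c)$ is a homomorphism $N_{2,n}(R,\bar f)\to K$.
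\end{lem}

\begin{proof}
In $\theta(a,c)\theta(b,d)$ move $x_j(b_j)$ to the left until it stands next to $x_j(a_j)$, for $j=n,\ldots,1$ in turn. It passes exactly the factors $x_i(a_i)$ with $i<j$, and by \eqref{rel2} each exchange contributes the central factor $z(a_ib_je_{ij})$. Now merge each $x_k(a_k)x_k(b_k)$ by \eqref{rel1}. The result is the image under $\theta$ of the right side of \eqref{law}.
\end{proof}

\begin{cor}\label{free}
$N_{2,n}(\Z)$ is the free 2-nilpotent group of rank $n$.
\end{cor}

\begin{proof}
The elements $(e_i,0)$ generate it, by \eqref{comm}. Given $y_1,\ldots,y_n$ in a 2-nilpotent group, apply Lemma~\ref{collect} with $x_i(s)=y_i^s$ and $z(c)=\prod_{i<j}[y_i,y_j]^{c_{ij}}$. This gives a homomorphism sending each $(e_i,0)$ to $y_i$.
\end{proof}

\section{Scalars of a 2-nilpotent group}\label{scal}

\subsection{A scalar is determined by two values}

\begin{defn}
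Let $K$ be 2-nilpotent. A \emph{scalar} of $K$ is an endomorphism $\phi$ of $V_K$ such that $[\phi x,x]=1$ for all $x\in V_K$. The set of scalars is denoted by $\Sc(K)$. A pair $u,v\in V_K$ is \emph{complete} if $[x,u]=[x,v]=1$ implies $x=0$.
\end{defn}

Expanding $[\phi(x+y),x+y]=1$ gives $[\phi x,y][\phi y,x]=1$. So every scalar satisfies
\begin{equation}\label{sym}
[\phi x,y]=[x,\phi y].
\end{equation}

\begin{lem}\label{two}
Let $u,v$ be a complete pair and $\phi$ a scalar. For all $x,y\in V_K$,
\[
y=\phi x\iff [y,u]=[x,\phi u]\ \text{ and }\ [y,v]=[x,\phi v].
\]
\end{lem}

\begin{proof}
By \eqref{sym}, the right side says that $[y-\phi x,u]=[y-\phi x,v]=1$.
\end{proof}

\subsection{Scalars of a $QN_{2,n}$ group}

\begin{lem}\label{scalars}
The scalars of $G=N_{2,n}(R,\bar f)$ are the maps $a\mapsto ra$ of $V_G=R^n$, where $r\in R$. Hence $\Sc(G)$ is a subring of $\mathrm{End}(V_G)$ isomorphic to $R$.
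\end{lem}

\begin{proof}
These maps are scalars because $ra\wedge a=0$. Conversely, let $\phi$ be a scalar. By \eqref{line}, $\phi e_1=re_1$ and $\phi e_2=r'e_2$ for some $r,r'\in R$. By \eqref{sym}, $re_1\wedge e_2=e_1\wedge r'e_2$, so $r=r'$. Thus $\phi$ agrees with multiplication by $r$ on the complete pair $e_1,e_2$, and therefore everywhere by Lemma~\ref{two}.
\end{proof}

In particular, the isomorphism type of a $QN_{2,n}$ group determines its ring.

\subsection{Quantifying over scalars}

Let $K^\sharp$ be the two-sorted structure with sorts $K$ and $\Sc(K)$. It carries the group operations of $K$ and the relation $\phi(xZ(K))=yZ(K)$ between $\phi\in\Sc(K)$ and $x,y\in K$. Since the center is definable, its language can also speak about $V_K$.

\begin{lem}\label{transfer}
Let $G$ be a 2-nilpotent group with a complete pair, and let $H\equiv G$. Then $H$ is 2-nilpotent and $H^\sharp\equiv G^\sharp$.
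\end{lem}

\begin{proof}
Being 2-nilpotent and having a complete pair are first-order properties, so $H$ has both. Let $K$ be either $G$ or $H$. For a quadruple $p=(u,v,u',v')$ of elements of $K$, the formula
\[
\mu(p,x,y):\qquad [y,u]=[x,u']\ \text{ and }\ [y,v]=[x,v']
\]
defines a subgroup of $V_K\times V_K$. This subgroup is the graph of a scalar exactly when the following first-order condition $D(p)$ holds: for every $x$ there is a $y$ with $\mu(p,x,y)$, this $y$ is unique modulo the center, and $[y,x]=1$. By Lemma~\ref{two}, every scalar arises from such a $p$.

Now take a sentence in the language of $K^\sharp$. Replace each scalar variable by a quadruple $p$ of group variables subject to $D(p)$, and replace the action relation by $\mu$. Replace equality of two scalars by $\forall x,y\,(\mu(p,x,y)\leftrightarrow\mu(p',x,y))$. We obtain a sentence of group theory, the same for $G$ and $H$, which holds in $K$ if and only if the original sentence holds in $K^\sharp$.
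\end{proof}

\section{Characterization of the models}\label{charsec}

\subsection{Groups elementarily equivalent to a $QN_{2,n}$ group}

\begin{thm}\label{char}
Let $R$ be a ring and let $H\equiv G=N_{2,n}(R,\bar f)$. Then $S=\Sc(H)$ is a ring, $S\equiv R$, and $H\cong N_{2,n}(S,\bar q)$ for some symmetric 2-cocycles $q^1,\ldots,q^n:S\times S\to S^m$.
\end{thm}

\begin{proof}
The pair $e_1,e_2$ is complete in $V_G$, so $H^\sharp\equiv G^\sharp$ by Lemma~\ref{transfer}.

\emph{The ring.} The conditions $\chi=\phi-\psi$, $\chi=\phi\circ\psi$ and $\chi=\mathrm{id}$ on scalars are first-order in the two-sorted language, since they can be checked pointwise. Therefore the statement that the scalars form a subring of the endomorphism ring passes from $G$ to $H$, and so does every sentence true in that ring. By Lemma~\ref{scalars}, $S$ is a subring of $\mathrm{End}(V_H)$ and $S\equiv R$.

\emph{The coordinates.} There are $v_1,\ldots,v_n\in V_H$ for which both maps
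\[
S^n\to V_H,\quad a\mapsto\sum_i a_iv_i,
\qquad\quad
z:S^m\to Z(H),\quad c\mapsto\prod_{i<j}[c_{ij}v_i,v_j]
\]
are bijective. Indeed, this assertion is a single sentence of the two-sorted language. It holds in $G^\sharp$ with $v_i=e_i$, by \eqref{comm} and Lemma~\ref{scalars}. The map $z$ is a homomorphism because the commutator is bi-additive.

\emph{The group law.} For each $i$ and each $s\in S$ choose an element $x_i(s)\in H$ in the coset $sv_i$, with $x_i(0)=1$. By \eqref{sym},
\[
[x_i(s),x_j(t)]=[sv_i,tv_j]=[st\,v_i,v_j].
\]
For $i<j$ this equals $z(st\,e_{ij})$. For $i=j$ it equals $1$, since $st$ is a scalar. The product $x_i(s)x_i(t)$ lies in the coset $(s+t)v_i$, so
\[
x_i(s)x_i(t)=x_i(s+t)\,z(q^i(s,t))
\]
for a unique $q^i(s,t)\in S^m$. Associativity in $H$ and $x_i(0)=1$ show that $q^i$ is a 2-cocycle. It is symmetric because $x_i(s)$ and $x_i(t)$ commute. By Lemma~\ref{collect},
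\[
\theta:N_{2,n}(S,\bar q)\to H,\qquad \theta(a,c)=x_n(a_n)\cdots x_1(a_1)\,z(c),
\]
is a homomorphism. For fixed $a$, the element $\theta(a,c)$ runs exactly once through the coset $\sum_i a_iv_i$ as $c$ varies. Each coset of $Z(H)$ occurs for exactly one $a$. Hence $\theta$ is an isomorphism.
\end{proof}

\subsection{The free 2-nilpotent case}

\begin{thm}[Myasnikov and Sohrabi]\label{main}
Every group elementarily equivalent to the free 2-nilpotent group of rank $n\geq2$ is isomorphic to $N_{2,n}(R,f^1,\ldots,f^n)$ for some ring $R\equiv\Z$ and some symmetric 2-cocycles $f^1,\ldots,f^n$.
\end{thm}

\begin{proof}
By Corollary~\ref{free}, Theorem~\ref{char} applies with $G=N_{2,n}(\Z)$.
\end{proof}

\section{Symmetric cocycles and elementary equivalence}\label{conv}

For completeness we prove the converse, by the method of \cite{MS09}: the cocycles become trivial in a saturated extension. The next lemma is a classical consequence of the pure-injectivity of $\aleph_1$-saturated abelian groups \cite{EF}, and we include a proof. The only facts about saturation that we use are standard \cite{Ho}. Every structure has an $\aleph_1$-saturated elementary extension. In such an extension, a countable system of equations has a solution whenever all its finite subsystems do.

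\begin{lem}\label{split}
Let $A$ and $B$ be abelian groups, with $A$ $\aleph_1$-saturated and $B$ torsion-free. Every symmetric 2-cocycle $f:B\times B\to A$ has the form $f(s,t)=\psi(s)+\psi(t)-\psi(s+t)$ for some map $\psi:B\to A$.
\end{lem}

\begin{proof}
Let $E=B\times A$ be the abelian group defined by $f$, and identify $A$ with $0\times A$. It suffices to find a retraction $\rho:E\to A$, for then $\psi(s)=\rho(s,0)$ works. By Zorn's lemma, choose a maximal pair $(C,\rho)$ such that $A\leq C\leq E$, the quotient $E/C$ is torsion-free, and $\rho:C\to A$ is a retraction.

Suppose $C\neq E$. Let $C'/C$ consist of the elements of $E/C$ having a nonzero multiple in a fixed nontrivial cyclic subgroup. Then $C'/C$ is countable and $E/C'$ is torsion-free. Choose representatives $w_\alpha$ of the cosets $\alpha\in C'/C$, with $w_0=0$, and write $w_\alpha+w_\beta=w_{\alpha+\beta}+c_{\alpha\beta}$ with $c_{\alpha\beta}\in C$. The rule $w_\alpha+c\mapsto t_\alpha+\rho(c)$ extends $\rho$ to a homomorphism $C'\to A$ precisely when
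\[
t_\alpha+t_\beta=t_{\alpha+\beta}+\rho(c_{\alpha\beta})\qquad(\alpha,\beta\in C'/C).
\]
Any finite subsystem involves only indices in a finitely generated subgroup $C''/C$, which is free abelian. Then $C$ is a direct summand of $C''$, so $\rho$ extends to $C''$, and this solves the subsystem. By saturation the whole system has a solution, contradicting maximality.
\end{proof}

\begin{thm}\label{converse}
Let $R\equiv S$ be rings with torsion-free additive groups. Then $N_{2,n}(R,\bar f)\equiv N_{2,n}(S,\bar q)$ for all tuples $\bar f$ and $\bar q$ of symmetric 2-cocycles.
\end{thm}

\begin{proof}
Formula \eqref{law} defines $N_{2,n}(R,\bar f)$ uniformly and without parameters in the ring $R$ expanded by the coordinates of the $f^k$. So elementarily equivalent expanded rings give elementarily equivalent groups.

Let $(R_*,\bar f_*)$ be an $\aleph_1$-saturated elementary extension of $(R,\bar f)$. Lemma~\ref{split}, applied to each coordinate, gives maps $\psi^k:R_*\to R_*^m$ with $f_*^k(s,t)=\psi^k(s)+\psi^k(t)-\psi^k(s+t)$. By \eqref{law}, the map $(a,c)\mapsto(a,c+\sum_k\psi^k(a_k))$ is an isomorphism from $N_{2,n}(R_*,\bar f_*)$ onto $N_{2,n}(R_*)$. Hence
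\[
N_{2,n}(R,\bar f)\equiv N_{2,n}(R_*,\bar f_*)\cong N_{2,n}(R_*)\equiv N_{2,n}(R).
\]
In the same way $N_{2,n}(S,\bar q)\equiv N_{2,n}(S)$, and $N_{2,n}(S)\equiv N_{2,n}(R)$.
\end{proof}

\begin{cor}
A group is elementarily equivalent to the free 2-nilpotent group of rank $n\geq 2$ if and only if it is isomorphic to a $QN_{2,n}$ group over a ring $R\equiv\Z$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{main} and~\ref{converse} with Corollary~\ref{free}.
\end{proof}

The cocycles cannot be omitted from this statement. Examples are given in \cite{B94} for $n=2$ and in \cite{MS09} for all $n$; we neither use nor reprove them.

\begin{thebibliography}{99}

\bibitem{Al} R.~Alvir, W.~Calvert, G.~Goodman, V.~Harizanov, J.~Knight, A.~Morozov, R.~Miller, A.~Soskova and R.~Weisshaar, \emph{Interpreting a field in its Heisenberg group}, arXiv:2006.11805.

\bibitem{B92} O.~V.~Belegradek, \emph{The Mal'cev correspondence revisited}, Contemp. Math. 131, Part 1 (1992), 37--59.

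\bibitem{B94} O.~V.~Belegradek, \emph{The model theory of unitriangular groups}, Ann. Pure Appl. Logic 68 (1994), 225--261.

\bibitem{BZ} M.~Bre\v{s}ar and K.~Zhao, \emph{Biderivations and commuting linear maps on Lie algebras}, arXiv:1801.01109.

\bibitem{EF} P.~C.~Eklof and E.~R.~Fisher, \emph{The elementary theory of abelian groups}, Ann. Math. Logic 4 (1972), 115--171.

\bibitem{Ho} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Mal} A.~I.~Mal'cev, \emph{On a correspondence between rings and groups}, Mat. Sb. 50 (1960), 257--266.

\bibitem{My} A.~G.~Myasnikov, \emph{Definable invariants of bilinear mappings}, Siberian Math. J. 31 (1990), 89--99.

\bibitem{MS09} A.~G.~Myasnikov and M.~Sohrabi, \emph{Groups elementarily equivalent to a free 2-nilpotent group of finite rank}, Algebra and Logic 48 (2009), 115--139; arXiv:0903.2406.

\bibitem{MS11} A.~G.~Myasnikov and M.~Sohrabi, \emph{Groups elementarily equivalent to a free nilpotent group of finite rank}, Ann. Pure Appl. Logic 162 (2011), 916--933; arXiv:1006.0290.

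\bibitem{MS13} A.~G.~Myasnikov and M.~Sohrabi, \emph{Elementary coordinatization of finitely generated nilpotent groups}, arXiv:1311.1391.

\bibitem{So} M.~Sohrabi, \emph{Arbitrary models of the complete first-order theories of FDZ-rings}, arXiv:2603.27730.

\bibitem{Sz} W.~Szmielew, \emph{Elementary properties of Abelian groups}, Fund. Math. 41 (1955), 203--271.

\end{thebibliography}

\end{document}
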